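\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\numberwithin{equation}{section}

\newcommand{\SL}{\mathrm{SL}(2,\mathbb R)}

\begin{document}

\title[Backward Ricci and cross curvature flows]
{An elementary approach to the backward limits of the homogeneous
Ricci and cross curvature flows}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Cao, Guckenheimer and Saloff-Coste proved that, on a non-abelian
unimodular Lie group of dimension three, a generic solution of the Ricci
or cross curvature flow converges in backward time, after rescaling, to a
sub-Riemannian geometry of Heisenberg type. We give a short,
self-contained proof that treats the two flows together. On $\SL$, the
blow-up of a degenerate equilibrium and the stable manifold theorem are
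replaced by the monotonicity of one rational function.
\end{abstract}

\maketitle

\section{Introduction}

\subsection{Two evolution equations}
Let $(M,g)$ be a Riemannian $3$-manifold with Ricci tensor $Rc$, scalar
curvature $R$ and principal sectional curvatures $k_1,k_2,k_3$.
Throughout, $(i,j,l)$ is a permutation of $(1,2,3)$. In an orthonormal
frame diagonalizing $Rc$ we have $R_{ii}=k_j+k_l$. The cross curvature
tensor $h$ of Chow and Hamilton \cite{CH} is diagonal in the same frame,
with $h_{ii}=k_jk_l$. The normalized Ricci flow (RF) of \cite{H} and the
cross curvature flow (XCF) both have the form
\begin{equation}\label{flow}
\frac{\partial g}{\partial t}=-2v,\quad g(0)=g_0,\qquad
v=\begin{cases} Rc-\frac13Rg&\text{for (RF)},\\ h&\text{for (XCF)},
\end{cases}
\end{equation}
when the metrics are locally homogeneous.

We consider the Bianchi case: $M$ is the quotient of a simply connected
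unimodular Lie group $G$ by a discrete subgroup, and $g_0$ comes from a
left-invariant metric. Up to covering, $G$ is $\mathbb R^3$, the
Heisenberg group $\mathbb H_3$, $E(2)$, $E(1,1)$, $\mathrm{SU}(2)$ or
$\SL$. Equation (\ref{flow}) is then a smooth ODE on the open cone
$\Omega$ of inner products on the Lie algebra of $G$.

The forward behavior was described by Isenberg and Jackson \cite{IJ} for
(RF) and by Cao, Ni and Saloff-Coste \cite{CNS} for (XCF). Cao and
Saloff-Coste \cite{CS1,CS2} studied the backward behavior, one flow and
one group at a time. On $\SL$ they found three possible regimes, two of
which lead to a sub-Riemannian limit. Cao, Guckenheimer and Saloff-Coste
\cite{CGS} showed that the third regime is confined to a hypersurface.
This completed the proof of the following theorem.

\begin{theorem}[\cite{CGS}]\label{main}
Let $M$ be as above, compact or not. Let $g(t)$, $t\in(-T_b,T_f)$, be the
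maximal solution of {\em (RF)} or {\em (XCF)} through a generic $g_0$,
and let $d(t)$ be its distance function.
\begin{itemize}
\item If $G=\mathbb R^3$, then $T_b=\infty$ and $g(t)=g_0$.
\item Otherwise $T_b<\infty$, and there is a positive function $r$ such
that $(M,r(t)d(t))$ converges uniformly, as $t\to-T_b$, to a
sub-Riemannian metric space. The tangent cone of this space at every
point is $\mathbb H_3$ with its natural sub-Riemannian metric.
\end{itemize}
\end{theorem}

Here ``generic'' refers to an open dense subset of $\Omega$, and uniform
convergence means that the distance functions converge uniformly on
compact subsets of $M\times M$.

Our purpose is to give a simpler proof of Theorem \ref{main} and of the
finer statements on $\SL$ in \cite[Theorems 2.3 and 3.3]{CGS}, which are
collected in Theorem \ref{sl2} below. The proof in \cite{CGS} starts from
the results of \cite{CS1,CS2}. For (RF) it applies the stable manifold
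theorem, as does the independent phase plane analysis of Glickenstein and
Payne \cite{GP}. For (XCF) the relevant equilibrium has zero linear part,
and \cite{CGS} resolves it by a square root substitution, a polar blow-up
and a study of the resulting equilibria.

We observe instead that, for both flows, two orbits approaching the
equilibrium would have to move apart (Lemma \ref{unique}). So at most one
orbit gets there. The principle is classical: it is the uniqueness
argument for antifunnels, see \cite{HW}. The point is that it applies at
the degenerate equilibrium, in the coordinates already used in
\cite{CGS}. We also replace the separate asymptotic computations for
generic solutions in \cite{CS1,CS2} by a single one (Lemma \ref{sink}).
No result of \cite{CGS,CNS,CS1,CS2,GP} is assumed. Beyond basic ODE
theory and metric geometry, we use Milnor's curvature formulas, and the
theorems of Chow and Mitchell to identify the limit space.

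\subsection{The flows in a Milnor frame}
By \cite[\S4]{Mil}, each $g_0\in\Omega$ has an orthonormal basis with
$[e_j,e_l]=\lambda_ie_i$ for cyclic $(i,j,l)$. Any such basis
diagonalizes $Rc$, and
$R_{ii}=\frac12\big(\lambda_i^2-(\lambda_j-\lambda_l)^2\big)$. The
$\lambda_i$ are the eigenvalues of the self-adjoint map
$X\times Y\mapsto[X,Y]$. Thus, up to order and a common sign, they are
determined by $g_0$ and depend continuously on it.

Rescaling the $e_i$ gives a \emph{Milnor frame}, in which
$[f_j,f_l]=2\epsilon_if_i$ for cyclic $(i,j,l)$, with
$\epsilon_i\in\{0,\pm1\}$. The $\SL$ case is the one in which the
$\epsilon_i$ are nonzero and not all equal. For a diagonal metric
$g=\sum A_i\,f^i\otimes f^i$, put
\[
x_i=\epsilon_iA_i,\qquad V=A_1A_2A_3 .
\]
Then $\lambda_i=2x_i/\sqrt V$, and Milnor's formula gives
\begin{equation}\label{curv}
Vk_i=(x_j-x_l)^2+2x_i(x_j+x_l)-3x_i^2 .
\end{equation}
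The solution $g(t)$ stays diagonal, and
\begin{equation}\label{ode}
\frac{d}{dt}\ln A_i=-2v_i,\qquad
v_i=\begin{cases}\frac13(k_j+k_l-2k_i)&\text{for (RF)},\\
k_jk_l&\text{for (XCF)}.\end{cases}
\end{equation}
In particular, $V$ is constant under (RF).

\subsection{Normalizations}
We remove the scale by passing to ratios, as in \cite{CGS,GP}. Set $n=1$
for (RF) and $n=2$ for (XCF). If $\epsilon_i\ne0$, define \emph{chart
$i$} by
\[
y=\frac{x_j}{x_i},\qquad z=\frac{x_l}{x_i},\qquad
K=\frac{A_i^2}{V},\qquad ds=-8K^n\,dt,\quad s(0)=0 .
\]
The new time $s$ increases in the backward direction, and a prime denotes
$d/ds$. With $q(y,z)=(1-y-z)^2+4z(1-z)$, formula (\ref{curv}) yields
\begin{equation}\label{kq}
k_l=Kq(y,z),\quad k_j=Kq(z,y),\quad k_j-k_i=4K(1-y)(1+y-z).
\end{equation}
By (\ref{ode}),
\begin{equation}\label{p}
(\ln A_m)'=\frac{v_m}{4K^n}=:p_m(y,z),\qquad m=1,2,3,
\end{equation}
where the $p_m$ are polynomials. Since $v_i-v_j=(k_j-k_i)k_l^{n-1}$, we
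obtain
\begin{equation}\label{yz}
\left\{\begin{aligned}
y'&=-y(1-y)(1+y-z)\,q(y,z)^{n-1},\\
z'&=-z(1-z)(1+z-y)\,q(z,y)^{n-1}.
\end{aligned}\right.
\end{equation}
This system is the same for all the groups. For $n=1$ it is the system of
\cite{GP} with time reversed. For $n=2$ the factorization appears, for
individual groups, in \cite{CNS,CS2,CGS}.

Conversely, a solution of (\ref{yz}) determines the $A_m$, and then $t$,
by integration. Hence $s$ maps $(-T_b,0]$ onto the maximal forward
interval of existence of (\ref{yz}).

\section{The flows near the Heisenberg geometry}

\subsection{Asymptotic results}
The origin of each chart represents the Heisenberg group. We say that
\emph{$A_i$ dominates} if $\epsilon_i\ne0$ and $(y,z)\to(0,0)$ in chart
$i$ as $t\to-T_b$. At most one coefficient dominates. Let
$\Omega_0\subset\Omega$ be the set of initial metrics for which one does.
When $T_b<\infty$ we write $\tau=t+T_b$.

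\begin{lemma}\label{sink}
There is $\delta>0$ such that $A_i$ dominates if and only if
$y^2+z^2<\delta$ in chart $i$ at some time. In that case $T_b<\infty$,
and there are constants $\eta_m\in(0,\infty)$ such that, as $\tau\to0$,
\begin{equation}\label{asym}
A_i\sim\eta_i\tau^{-\alpha},\qquad A_j\sim\eta_j\tau^{\beta},\qquad
A_l\sim\eta_l\tau^{\beta}.
\end{equation}
For {\em (RF)}, $(\alpha,\beta)=(\frac12,\frac14)$ and
$\eta_i=\sqrt{3V/32}$. For {\em (XCF)},
$(\alpha,\beta)=(\frac1{14},\frac3{14})$.
\end{lemma}

\begin{proof}
The linear part of (\ref{yz}) at the origin is minus the identity. So
$(y^2+z^2)'\le-(y^2+z^2)$ on some disc $y^2+z^2<\delta$. A solution that
enters this disc exists for all later $s$ and tends to the origin
exponentially. By (\ref{p}), it follows that
$A_m\sim c_m\exp(p_m(0)s)$ with $c_m>0$.

At the origin $(k_i,k_j,k_l)=K(-3,1,1)$. Thus $(p_i,p_j,p_l)(0)$ equals
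$(\frac23,-\frac13,-\frac13)$ for (RF) and $(\frac14,-\frac34,-\frac34)$
for (XCF). Since $K=A_i/(A_jA_l)$, we get $K^n\sim c\exp(\kappa s)$ with
$\kappa=\frac43$ and $\kappa=\frac72$, respectively. Therefore $T_b$ is
finite and
\[
\tau=\int_s^\infty\frac{ds}{8K^n}\sim\frac1{8\kappa K^n}.
\]
Hence $A_m\sim\eta_m\tau^{-p_m(0)/\kappa}$, which is (\ref{asym}). For
(RF) the last display reads $\tau\sim3V/(32A_i^2)$, and this gives
$\eta_i$.
\end{proof}

The condition $y^2+z^2<\delta$ says that
$\lambda_j^2+\lambda_l^2<\delta\lambda_i^2$. By continuous dependence on
initial data, \emph{$\Omega_0$ is open in $\Omega$}. For the same reason,
in a fixed Milnor frame the initial data for which a given $A_i$
dominates form an open set.

The passage from (\ref{asym}) to a sub-Riemannian limit is standard, see
\cite{CS2}. We include the argument for completeness.

\begin{lemma}\label{limit}
Every $g_0\in\Omega_0$ satisfies the second conclusion of Theorem
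\ref{main}.
\end{lemma}

\begin{proof}
Suppose that $A_i$ dominates. For $L\ge1$ let $d_L$ be the distance of
the complete metric
\[
g_L=L\,f^i\otimes f^i+f^j\otimes f^j+(\eta_l/\eta_j)\,f^l\otimes f^l .
\]
Let $d_\infty$ be the distance obtained by allowing only curves tangent
to the span of $f_j,f_l$. This span is a contact distribution, because
$[f_j,f_l]=\pm2f_i$. On a connected contact sub-Riemannian $3$-manifold,
the distance is finite and continuous (Chow's theorem), and every tangent
cone is $\mathbb H_3$ with its natural metric (Mitchell's theorem). See
\cite{Mit} and \cite[Chapters 2 and 8]{Mon}.

Take $r=A_j^{-1/2}$ and $L(t)=A_i/A_j$. By (\ref{asym}), $L(t)\to\infty$
and $r(t)d(t)=(1+o(1))d_{L(t)}$ uniformly. The distances $d_L$ increase
with $L$ to a limit $d_*\le d_\infty$. By Dini's theorem it suffices to
show that $d_*\ge d_\infty$.

Fix two points and join them by minimizing $g_L$-geodesics parametrized
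on $[0,1]$. Their $g_1$-speeds are bounded, so a subsequence converges
uniformly, as $L\to\infty$, to a Lipschitz curve $\gamma$. By lower
semicontinuity of length, the $g_L$-length of $\gamma$ is at most the
$d_*$-distance of the two points, for every $L$. This forces
$f^i(\dot\gamma)=0$ almost everywhere, and so $d_\infty\le d_*$.
\end{proof}

On $\mathbb R^3$ all left-invariant metrics are flat, and both flows are
stationary. To prove Theorem \ref{main} it therefore remains to show that
$\Omega_0$ is dense when $G$ is not abelian. Every metric is diagonal in
some Milnor frame, so it is enough to prove density among the diagonal
metrics of a fixed frame.

\subsection{The groups other than $\SL$}

\begin{prop}\label{easy}
Suppose that $G$ is not of type $\SL$. If $|x_i|>\max(|x_j|,|x_l|)$ at
$t=0$, then $A_i$ dominates.
\end{prop}

\begin{proof}
In chart $i$ the initial point lies in
\[
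D=[0,1)^2\cup\{(y,z)\in(-1,1)^2:\ yz=0\}.
\]
At a point of $D$ with $y\ne0$, the factors $1-y$, $1+y-z$ and $q(y,z)$
are positive, so $yy'<0$. Likewise $zz'<0$ if $z\ne0$. The axes are
invariant, so $y$ and $z$ keep their signs while $|y|$ and $|z|$ do not
increase. The orbit thus converges to a point of $D$. This point is an
equilibrium, so it is the origin.
\end{proof}

If $G$ is not abelian, the largest $|x_i|$ is unique for a dense set of
diagonal metrics. This proves Theorem \ref{main} except on $\SL$.

\section{The Ricci and cross curvature flows on $\SL$}

\subsection{The ODE system}
Choose the frame so that $(x_1,x_2,x_3)=(-A,B,C)$, where
$(A,B,C)=(A_1,A_2,A_3)$. The equations are symmetric in $B$ and $C$, and
the plane $B=C$ is nowhere dense. We may therefore work in
\[
Q=\{(A,B,C):\ A>0,\ B>C>0\}.
\]
Use chart $2$, with $(i,j,l)=(2,1,3)$, and put $a=-y=A/B$ and
$u=1-z=1-C/B$. Then (\ref{yz}) becomes
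\begin{equation}\label{au}
\left\{\begin{aligned}
a'&=a(1+a)(a-u)\,P,\\
u'&=u(1-u)(2+a-u)\,N,
\end{aligned}\right.
\end{equation}
where $P=N=1$ for (RF), while for (XCF)
\[
P=(a+u)^2+4u(1-u),\qquad N=(a+u)^2-4a(1+a).
\]
The cone $Q$ corresponds to the invariant strip
$\Sigma=\{a>0,\ 0<u<1\}$. The coefficient $A$ dominates exactly when
$a\to\infty$, and $B$ dominates exactly when $(a,u)\to(0,1)$.

\subsection{Asymptotic results}

\begin{theorem}\label{sl2}
For each of the two flows there is a real analytic function
$\varphi:(0,1)\to(0,\infty)$ with the following property. The
hypersurface
\[
S_0=\{(A,B,C)\in Q:\ A=B\,\varphi(1-C/B)\}
\]
splits $Q$ into the two connected open sets $Q_1=\{a>\varphi(u)\}$ and
$Q_2=\{a<\varphi(u)\}$. For all initial data in $Q$ we have $T_b<\infty$,
and:
\begin{enumerate}
\item On $Q_1$, $A$ dominates, so {\em (\ref{asym})} holds with $i=1$.
\item On $Q_2$, $B$ dominates, so {\em (\ref{asym})} holds with $i=2$.
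\item On $S_0$, solutions of {\em (RF)} satisfy
\[
A\sim B\sim\sqrt{3V/32}\;\tau^{-1/2},\qquad C\sim\tfrac{32}3\tau,
\]
and solutions of {\em (XCF)} satisfy, for some $\eta\in(0,\infty)$,
\[
A\sim64\,\tau/\eta,\qquad B-\eta\sim\eta-C\sim4\sqrt{2\tau}.
\]
\end{enumerate}
\end{theorem}

With the normalization $V=4$ of \cite{CGS}, the constant $\sqrt{3V/32}$
is $\sqrt6/4$. Since $Q_1\cup Q_2$ is dense in $Q$, parts (1) and (2)
complete the proof of Theorem \ref{main}. They are proved next. Part (3)
is not needed for Theorem \ref{main} and is proved last.

\subsection{The orbits of the two-dimensional system}
Call an orbit in $\Sigma$ \emph{exceptional} if it tends to the point
\[
E=(1,1)\ \text{ for (RF)},\qquad E=(0,0)\ \text{ for (XCF)}.
\]
The first lemma recovers the three regimes of \cite{CS1,CS2}. The curves
$a=u$ and $N=0$ in its proof bound the regions used in \cite{CS2}.

\begin{lemma}\label{three}
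On every orbit in $\Sigma$ that is not exceptional, $A$ or $B$ dominates.
On an exceptional orbit of {\em (XCF)}, $a<u$ and $N<0$ at all times.
\end{lemma}

\begin{proof}
In $\Sigma$, $a'$ has the sign of $a-u$ and $u'$ has the sign of $N$.
Where $a=u$ we have $(a-u)'=-u'$, with $N=1$ for (RF) and $N=-4a$ for
(XCF). Thus $a-u$ can only cross zero downward for (RF), and only upward
for (XCF). Where $N=0$, which concerns only (XCF), we have
$(a+u)^2>4a^2$. Hence $a<u$ there, and
\[
N'=(2u-4-6a)\,a'>0 .
\]
So each of $a-u$ and $N$ vanishes at most once along an orbit, and $a$
and $u$ are eventually monotone.

Consequently, either $a\to\infty$ or the orbit converges to an
equilibrium in $\overline\Sigma$. At such an equilibrium $a=0$ or $a=u$,
and then $u\in\{0,1\}$. The candidates are therefore $(0,1)$, $(0,0)$ and
$(1,1)$. For (RF), $u$ increases, which excludes $(0,0)$. For (XCF), $u$
decreases near $(1,1)$, which excludes $(1,1)$.

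Finally, if an orbit of (XCF) has $a\ge u$ or $N\ge0$ at some time, then
$a$ or $u$ increases from that time on. Such an orbit cannot tend to
$(0,0)$.
\end{proof}

For either flow, $u'$ does not vanish on an exceptional orbit. Such an
orbit is thus the graph of an analytic solution $a(u)$ of
\[
\frac{da}{du}=\frac{F(a,u)}{u(1-u)},\qquad
F(a,u)=\frac{a(1+a)(a-u)P}{(2+a-u)N}.
\]

\begin{lemma}\label{unique}
There is at most one exceptional orbit.
\end{lemma}

\begin{proof}
Distinct orbits do not meet. Two exceptional orbits would therefore be
graphs $a_1(u)<a_2(u)$ near $E$, with $a_2-a_1\to0$ at $E$. We show that
$a_2-a_1$ increases as $E$ is approached, which is a contradiction.

For (RF), $F$ is smooth near $E$ and $\partial_aF(1,1)=1$. So
$F(a_2,u)>F(a_1,u)$ near $E$, and $a_2-a_1$ increases as $u\uparrow1$.

For (XCF), write
\[
F=\frac{(u-a)P}{(2+a-u)\,J},\qquad
J=\frac{-N}{a(1+a)}=4-\frac{a+2u+u^2/a}{1+a}.
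\]
By Lemma \ref{three}, the three factors $(u-a)P$, $2+a-u$ and $J$ are
positive on both orbits. Fix $u<\frac12$ and let $a$ increase in $(0,u)$.
Then $2+a-u$ increases. So does $J$, because $a+u^2/a$ decreases. The
numerator decreases, because
\[
\partial_a\big((u-a)P\big)=2(u^2-a^2)-P<2u^2-4u(1-u)<0 .
\]
Hence $F(a_2,u)<F(a_1,u)$, and $a_2-a_1$ increases as $u\downarrow0$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{sl2}, parts (1) and (2)]
We use the usual shooting argument. Let $U_A$ and $U_B$ be the disjoint
open subsets of $\Sigma$ on which $A$ and $B$ dominate, and fix
$u_0\in(0,1)$. By Lemma \ref{sink} in chart $1$, $(a,u_0)\in U_A$ for
large $a$. On the invariant segment $\{a=0,\ 0<u<1\}$ we have $u'>0$, so
the orbit of $(0,u_0)$ tends to $(0,1)$. By continuous dependence and
Lemma \ref{sink} in chart $2$, $(a,u_0)\in U_B$ for small $a>0$.

The ray $\{a>0,\ u=u_0\}$ is connected, so it contains a point outside
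$U_A\cup U_B$. By Lemmas \ref{three} and \ref{unique}, the set
$\Sigma\setminus(U_A\cup U_B)$ is therefore a single exceptional orbit,
and this orbit meets every such ray. It is the graph of an analytic
function $\varphi:(0,1)\to(0,\infty)$.

The regions $\{a>\varphi(u)\}$ and $\{0<a<\varphi(u)\}$ are connected and
lie in $U_A\cup U_B$. The first meets $U_A$ and the second meets $U_B$,
so they are equal to $U_A$ and $U_B$. Lemma \ref{sink} now gives (1) and
(2).
\end{proof}

This finishes the proof of Theorem \ref{main}.

\subsection{The exceptional solutions}
The rates in part (3) were found in \cite{CS1,CS2}. We derive them from
(\ref{p}) and (\ref{au}).

\begin{proof}[Proof of Theorem \ref{sl2}, part (3)]
For (RF) we have $(y,z)\to(-1,0)$, so $(k_1,k_2,k_3)/K\to(-4,-4,4)$ by
(\ref{kq}). Since $K=B^2/V$, we get $(\ln K)'=2p_2\to\frac43$. Hence
$T_b<\infty$, and l'H\^opital's rule gives
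$\tau=\int_s^\infty ds/(8K)\sim3/(32K)$. This is the stated rate for $B$.
The other two follow from $A\sim B$ and $C=V/(AB)$.

For (XCF), we first show that $\rho=u^2/a$ tends to $2$. By Lemma
\ref{three}, $a<u$ and $u^2<4a(1+a)$, so $0<\rho<8$. Moreover
$P=4u+O(u^2)$ and $N=u^2-4a+O(au)$. In the time $\sigma$ defined by
$d\sigma=a\,ds$, the system (\ref{au}) gives
\[
\frac{d\ln a}{d\sigma}=-4\rho+O(u),\qquad
\frac{d\ln u}{d\sigma}=2\rho-8+O(u).
\]
These derivatives are bounded and $a\to0$, so $\sigma\to\infty$. Also
\[
\frac{d\ln\rho}{d\sigma}=8(\rho-2)+o(1),\qquad
\frac{d\ln(a/u)}{d\sigma}=8-6\rho+o(1).
\]
Fix $\varepsilon>0$. If $\rho\ge2+\varepsilon$ at a sufficiently late
time, the first equation gives $\rho\to\infty$, contradicting $\rho<8$.
If $\rho\le2-\varepsilon$ at a sufficiently late time, it gives
$\rho\to0$. The second equation then gives $a/u\to\infty$, contradicting
$a<u$. Thus $\rho\to2$.

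It follows that $N\sim-u^2$, $u'\sim-2u^3$ and $(\ln B)'=NP/4\sim-u^3$.
So $d\ln B/du\to\frac12$, and $B$ has a limit $\eta\in(0,\infty)$. Since
$A=aB$ and $C=(1-u)B$,
\[
A\sim\tfrac12\eta u^2,\qquad B-\eta\sim\eta-C\sim\tfrac12\eta u,\qquad
K=\frac{B}{AC}\sim\frac2{\eta u^2}.
\]
Finally, $d(u^2)/dt=-16K^2uu'\to128/\eta^2$. Hence $T_b<\infty$ and
$u^2\sim128\,\tau/\eta^2$, which gives the stated rates.
\end{proof}

\begin{thebibliography}{CGS}

\bibitem[CGS]{CGS}
X.~Cao, J.~Guckenheimer and L.~Saloff-Coste,
\emph{The backward behavior of the Ricci and cross curvature flows on
$\SL$}, Comm. Anal. Geom. \textbf{17} (2009). arXiv:0906.4157.

\bibitem[CNS]{CNS}
X.~Cao, Y.~Ni and L.~Saloff-Coste,
\emph{Cross curvature flow on locally homogenous three-manifolds, I},
Pacific J. Math. \textbf{236} (2008). arXiv:0708.1922.

\bibitem[CS1]{CS1}
X.~Cao and L.~Saloff-Coste,
\emph{Backward Ricci flow on locally homogeneous three-manifolds},
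Comm. Anal. Geom. \textbf{17} (2009). arXiv:0810.3352.

\bibitem[CS2]{CS2}
X.~Cao and L.~Saloff-Coste,
\emph{Cross curvature flow on locally homogeneous three-manifolds (II)},
Asian J. Math. \textbf{13} (2009). arXiv:0805.3380.

\bibitem[CH]{CH}
B.~Chow and R.~S.~Hamilton,
\emph{The cross curvature flow of $3$-manifolds with negative sectional
curvature}, Turkish J. Math. \textbf{28} (2004), 1--10.

\bibitem[GP]{GP}
D.~Glickenstein and T.~L.~Payne,
\emph{Ricci flow on three-dimensional, unimodular metric Lie algebras},
Comm. Anal. Geom. \textbf{18} (2010). arXiv:0909.0938.

\bibitem[H]{H}
R.~S.~Hamilton,
\emph{Three-manifolds with positive Ricci curvature},
J. Differential Geom. \textbf{17} (1982), 255--306.

\bibitem[HW]{HW}
J.~H.~Hubbard and B.~H.~West,
\emph{Differential Equations: A Dynamical Systems Approach, Part I},
Texts in Applied Mathematics 5, Springer, 1991.

\bibitem[IJ]{IJ}
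J.~Isenberg and M.~Jackson,
\emph{Ricci flow of locally homogeneous geometries on closed manifolds},
J. Differential Geom. \textbf{35} (1992), 723--741.

\bibitem[Mil]{Mil}
J.~Milnor,
\emph{Curvatures of left invariant metrics on Lie groups},
Adv. Math. \textbf{21} (1976), 293--329.

\bibitem[Mit]{Mit}
J.~Mitchell,
\emph{On Carnot--Carath\'eodory metrics},
J. Differential Geom. \textbf{21} (1985), 35--45.

\bibitem[Mon]{Mon}
R.~Montgomery,
\emph{A Tour of Subriemannian Geometries, Their Geodesics and
Applications}, Math. Surveys Monogr. 91, Amer. Math. Soc., 2002.

\end{thebibliography}

\end{document}
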